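\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Tr{\operatorname{Tr}}
\def\Coker{\operatorname{Coker}}
\def\res{\operatorname{res}}
\def\curv{\operatorname{curv}}
\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\X{\mathcal X}
\def\ep{\varepsilon}

\begin{document}

\title{On the number of indecomposable modules in a resolving subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian local ring which is not a complete intersection. We prove that a nonfree module generates a wild resolving subcategory as soon as its Betti numbers grow at a smaller exponential rate than those of the residue field. This bound is optimal. We deduce that, over any local ring other than a hypersurface, a nonfree module $M$ with $\operatorname{Ext}^{i}_R(M,R)=0$ for $i\gg0$ generates indecomposable modules with arbitrarily many generators.
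\end{abstract}

\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a commutative noetherian local ring, and $R$-modules are finitely generated. We write $\nu(M)$ for the minimal number of generators of $M$, $\beta_i(M)$ for its Betti numbers, and $M^*=\Hom_R(M,R)$.

A module $M$ is \emph{totally reflexive} if it is reflexive and $\Ext^{>0}_R(M\oplus M^*,R)=0$. When $R$ is Gorenstein these are the maximal Cohen--Macaulay modules, and over a simple singularity only finitely many of them are indecomposable. Takahashi conjectured that a non-Gorenstein ring has either no nonfree indecomposable totally reflexive module or infinitely many, and he proved the following case.

\begin{thm}[Takahashi \cite{T}]\label{old}
A henselian non-Gorenstein local ring with a nonfree cyclic totally reflexive module has infinitely many nonisomorphic indecomposable totally reflexive modules.
\end{thm}

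Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST} removed the words ``henselian'' and ``cyclic''. Analogues of the Brauer--Thrall conjectures were then obtained for certain rings with exact zerodivisors, by Christensen, Jorgensen, Rahmati, Striuli and Wiegand \cite{CJRSW} and by Celikbas, Gheibi and Takahashi \cite{CGT}. The totally reflexive modules form a resolving subcategory, and Mifune and Tanigawa \cite{MT} recently showed that a resolving subcategory with finitely many indecomposables consists either of the free modules or of all maximal Cohen--Macaulay modules.

We show that total reflexivity can be traded for a condition on the growth of Betti numbers, with a much stronger conclusion than infinite type. Let $\res M$ be the smallest resolving subcategory containing $M$, and let
$$
\curv M=\limsup_{i\to\infty}\beta_i(M)^{1/i}
$$
be the \emph{curvature} of $M$. One always has $\curv M\le\curv k$, and $\curv k>1$ unless $R$ is a complete intersection \cite[\S\S4.2, 8.2]{Av}.

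\begin{thm}\label{main}
Suppose that $R$ is not a complete intersection. If $M$ is a nonfree $R$-module with $\curv M<\curv k$, then $\res M$ is wild.
\end{thm}

Wildness is made precise in Definition \ref{wild}. It implies that the indecomposable $r$-dimensional modules over the free algebra $k\langle a,b\rangle$ give rise to indecomposable modules in $\res M$ with between $r$ and $cr$ generators, in an at most $c$-to-one manner, where $c$ does not depend on $r$. In particular both Brauer--Thrall statements hold for $\res M$.

The theorem applies, for instance, to every nonfree module whose Betti numbers are bounded by a polynomial. It needs no vanishing of Ext, and it includes Gorenstein rings. The strict inequality cannot be dropped, since the non-Gorenstein ring $k[[t^3,t^4,t^5]]$ has only finitely many indecomposable maximal Cohen--Macaulay modules \cite{LW}.

From Theorem \ref{main} we derive a result with no growth condition. We call $R$ a \emph{hypersurface} if $\edim R-\depth R\le1$.

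\begin{thm}\label{second}
Suppose that $R$ is not a hypersurface. If $M$ is a nonfree $R$-module with $\Ext^i_R(M,R)=0$ for $i\gg0$, then $\res M$ contains indecomposable modules $X$ with $\nu(X)$ arbitrarily large.
\end{thm}

This contains Theorem \ref{old} and its extension in \cite{CPST}, because hypersurfaces are Gorenstein and $\res M$ consists of totally reflexive modules when $M$ is one. The hypothesis on $M$ is strictly weaker than finiteness of G-dimension \cite{JS}, and it is automatic over a Gorenstein ring. Simple singularities show that hypersurfaces have to be excluded.

Two limitations should be stated. First, our notion of wildness allows a bounded ambiguity; we do not construct a representation embedding. Second, one would like to know that over a non-Gorenstein ring every resolving subcategory which contains a nonfree module, but no syzygy of $k$, is wild. Theorem \ref{main} reduces this to subcategories whose nonfree modules all have maximal curvature, and we do not settle that case.

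Our modules are obtained by tensoring $M$ with finite free complexes, a device used for exact zerodivisors in \cite{CJRSW}. We tell them apart by the action of the homotopy Lie algebra of $R$ on $\Tor^R(-,k)$, and show that if this fails, then the resolution of $M$ grows as fast as that of $k$. Section 2 contains the proofs, and Section 3 some applications.

\section{Proofs of the theorems}

A full subcategory of $R$-modules is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies. We write $\Omega^iM$ for the $i$th syzygy in the minimal free resolution of $M$. Complexes are indexed homologically, and a complex of free modules is \emph{minimal} if its differential is zero modulo $\m$.

Consider the pairs $(V,W)$ consisting of a finite-dimensional $k$-vector space $V$ and a subspace $W\subseteq V^3$. A morphism $(V,W)\to(V',W')$ is a linear map $f\colon V\to V'$ such that $f\oplus f\oplus f$ sends $W$ into $W'$. The pairs form a Krull--Schmidt category. It contains the finite-dimensional $k\langle a,b\rangle$-modules as a full subcategory, through
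$$
V\longmapsto\bigl(V,\ \{(y,ay,by)\mid y\in V\}\bigr).
$$

\begin{defn}\label{wild}
A resolving subcategory $\X$ is \emph{wild} if there are a constant $c$ and subspaces $W(X)\subseteq(X/\m X)^3$, natural in the $R$-module $X$, with the following property. Every finite-dimensional $k\langle a,b\rangle$-module $V$ is a direct summand of the pair
$$
\Theta(X)=(X/\m X,\,W(X))
$$
for some $X\in\X$ with $\nu(X)\le c\dim_kV$.
\end{defn}

Detecting a representation type through a retraction in this way is in the spirit of the cleaving functors of \cite{BGRS}. A resolving subcategory containing a wild one is clearly wild.

\begin{lem}\label{attach}
Let $\X$ be wild, with constant $c$. To each indecomposable $k\langle a,b\rangle$-module $V$ of finite dimension $r$ one can attach an indecomposable $X_V\in\X$ with $r\le\nu(X_V)\le cr$, in such a way that at most $c$ isomorphism classes of dimension $r$ yield isomorphic modules.
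\end{lem}

\begin{proof}
Take $X$ as in the definition and write it as a direct sum of indecomposable modules. The functor $\Theta$ is additive, so by the Krull--Schmidt theorem for pairs, $V$ is a summand of $\Theta(X_V)$ for one of these modules $X_V$. The underlying space of $\Theta(X_V)$ has dimension $\nu(X_V)\le cr$, and both assertions follow.
\end{proof}

We now recall the structure of the resolution of $k$; see \cite[\S\S6.3, 7.1, 10.2]{Av}. The minimal free resolution $A$ of $k$ is a graded-commutative DG $R$-algebra with $A_0=R$, the acyclic closure. The \emph{deviations} $\ep_n$ of $R$ are determined by
\setcounter{equation}{0}
\begin{equation*}\tag{P}
\sum_{i\ge0}\beta_i(k)t^i=\prod_{i\ge1}\frac{(1+t^{2i-1})^{\ep_{2i-1}}}{(1-t^{2i})^{\ep_{2i}}},
\end{equation*}
and $\ep_1=\edim R$. For each $n\ge1$ there are $\ep_n$ derivations $\vartheta$ of $A$ of degree $-n$, which are $R$-linear and satisfy $\partial\vartheta=(-1)^n\vartheta\partial$, and whose restrictions $A_n\to A_0$ are linearly independent modulo $\m$. Let $Z^n$ be the $k$-vector space having these derivations as a basis. It is the degree $n$ part of the homotopy Lie algebra.

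For a module or a bounded below complex $X$, set
$$
T_i(X)=\mathrm H_i(X\otimes_RA)=\Tor_i^R(X,k).
$$
A derivation $\vartheta$ acts on $X\otimes_RA$ by $x\otimes u\mapsto(-1)^{n|x|}x\otimes\vartheta(u)$. Since $\m$ annihilates $T(X)$, each $z\in Z^n$ defines operators $T_{i+n}(X)\to T_i(X)$, natural in $X$. Linearly independent elements of $Z^n$ give linearly independent functionals $T_n(k)\to T_0(k)=k$. If $X$ is a minimal complex of free modules, the augmentation $A\to k$ identifies $T(X)$ with $X\otimes_Rk$.

\begin{lem}\label{tensor}
Let $F$ be the minimal free resolution of $M$, and let $P$ be a minimal complex of finite free modules concentrated in degrees $0,\dots,n$. Put $C=F\otimes_RP$ and $E=\Coker(C_{n+1}\to C_n)$.
\begin{enumerate}
\item[\rm(1)] One has $T(C)\cong T(M)\otimes_kT(P)$, and $z\in Z^l$ acts by
$$
z(u\otimes y)=zu\otimes y+(-1)^{l|u|}u\otimes zy.
$$
\item[\rm(2)] The module $E$ belongs to $\res M$. For $i\ge0$ there are isomorphisms $T_i(E)\cong T_{i+n}(C)$, which commute with the action of $Z^l$ up to the sign $(-1)^{nl}$.
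\end{enumerate}
\end{lem}

\begin{proof}
(1) The product of $A$ gives a chain map
$$
(F\otimes A)\otimes(P\otimes A)\to C\otimes A,\qquad (f\otimes s)\otimes(p\otimes s')\mapsto(-1)^{|s||p|}f\otimes p\otimes ss'.
$$
Under the augmentation, the induced map $T(M)\otimes_kT(P)\to T(C)$ becomes the canonical isomorphism $(F\otimes k)\otimes_k(P\otimes k)\cong C\otimes k$. The formula for $z$ is the Leibniz rule for $\vartheta(ss')$.

(2) The subcomplexes $F\otimes P_{\le j}$ induce a finite filtration of the quotient complex $C_{\ge n}$. Its $j$th factor is a direct sum of copies of $\Sigma^j(F_{\ge n-j})$, whose homology is $\Omega^{n-j}M$, concentrated in degree $n$. Hence $C_{\ge n}$ is a shift of the minimal free resolution of $E$, and $E$ is an iterated extension of the modules $\Omega^{n-j}M$. The isomorphisms are induced by the projection $C\to C_{\ge n}$, and the sign comes from the shift.
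\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{key}
Let $n\ge1$ and let $M$ be a module with $\beta_n(M)\ne0$. Suppose that $Z^n$ contains $3p$ linearly independent elements which annihilate $T_n(M)$. If $\res M$ is not wild, then
$$
\beta_{(q+1)n}(M)\ge\binom pq\qquad\text{for all }0\le q\le p.
$$
\end{prop}

\begin{proof}
Call the $3p$ elements \emph{letters}, and divide them into blocks $B_1,\dots,B_p$ of three. A \emph{word} is a composite of letters. Given $S\subseteq\{1,\dots,p\}$, we say that a word \emph{leaves $S$} if it has a letter in a block $B_s$ with $s\notin S$. For a module $X$ put
$$
T^S_j(X)=\{u\in T_{jn}(X)\mid wu=0\text{ for every word $w$ that leaves }S\}.
$$
This subspace is natural in $X$. Abbreviate $N_j=T_{jn}(M)$ and $N^S_j=T^S_j(M)$. By assumption every letter is zero as a map $N_1\to N_0$.

\begin{claim*}
For each subset $S$ with $q$ elements there are $v_S\in N^S_{q+1}$ and a composite $z_S$ of $q$ letters, one from each block $B_s$ with $s\in S$, such that $z_Sv_S\neq0$.
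\end{claim*}

The claim implies the proposition. Indeed, if $S$ and $S_1$ are distinct subsets with $q$ elements, then $z_S$ leaves $S_1$, so $z_Sv_{S_1}=0$. Thus the $\binom pq$ elements $v_S$ of $N_{q+1}$ are linearly independent.

We prove the claim by induction on $q$. For $S=\emptyset$, let $z_S$ be the identity and $v_S$ any nonzero element of $N_1=N_1^\emptyset$. Now assume that $v_S$ and $z_S$ are given, with $|S|=q$. Let $s\notin S$, and write $S'=S\cup\{s\}$ and $B_s=\{z_1,z_2,z_3\}$. Choose a linear form $\alpha\colon N_1\to k$ with $\alpha(z_Sv_S)=1$. If $z_Sz_iu\ne0$ for some $i$ and some $u\in N^{S'}_{q+2}$, then we can take $v_{S'}=u$ and $z_{S'}=z_Sz_i$. So suppose that
\begin{equation}\label{vanish}
z_Sz_iu=0\qquad\text{for all }u\in N^{S'}_{q+2}\text{ and }i=1,2,3.
\end{equation}
We shall reach a contradiction by showing that $\res M$ is wild with respect to
$$
W(X)=\{(z_Sz_1u,\ z_Sz_2u,\ z_Sz_3u)\mid u\in T^{S'}_{q+1}(X)\}\subseteq T_0(X)^3=(X/\m X)^3.
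$$

\emph{Step 1: the modules.} Let $V=k^r$ be a $k\langle a,b\rangle$-module. The direct sum $A^r$ of $r$ copies of $A$ resolves $V$ as an $R$-module. As the letters are independent, together they define a surjection $T_n(A^r)\to V^{3p}$. So there is a linear map $V\to T_n(A^r)$, $y\mapsto\tilde y$, such that
$$
z_1\tilde y=y,\qquad z_2\tilde y=ay,\qquad z_3\tilde y=by,\qquad z\tilde y=0\ \text{ for all letters }z\notin B_s.
$$
Let $\widetilde V\subseteq T_n(A^r)=A^r_n\otimes k$ be its image. Define a subcomplex $P$ of $A^r$ as follows. For $j<n$ put $P_j=A_j^r$, for $j>n$ put $P_j=0$, and let $P_n$ be a free direct summand of $A_n^r$ which reduces to $\widetilde V$ modulo $\m$. Then $T(P)\to T(A^r)$ is injective and commutes with the letters, and we have $T_0(P)=V$ and $T_n(P)=\widetilde V$.

Let $E\in\res M$ be the module that Lemma \ref{tensor} associates with $P$. Then $\nu(E)=cr$, where
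$$
c=\beta_0(M)+\sum_{j=0}^{n-1}\beta_{n-j}(M)\beta_j(k)
$$
does not depend on $V$. The same lemma gives, for $j\ge0$,
$$
T_{jn}(E)=(N_{j+1}\otimes V)\oplus(N_j\otimes\widetilde V)\oplus D_j,
$$
where $D_j$ collects the summands involving $T_i(P)$ with $0<i<n$. The sign in Lemma \ref{tensor}(2) is the same for all letters, so it does not affect $W(E)$ and we ignore it. Letters send $D_j$ into $D_{j-1}$. A word $w$ of length at most $j$ acts on the other two summands by
\begin{equation}\label{word}
w(u\otimes y)=wu\otimes y,\qquad
w(u\otimes\tilde y)=wu\otimes\tilde y+\sum\pm\,w'u\otimes z\tilde y.
\end{equation}
Here the sum runs over the occurrences in $w$ of letters $z\in B_s$, and $w'$ is $w$ with that occurrence deleted. Each sign depends only on $n$, $j$ and the position of the occurrence. Note that if $w$ leaves $S'$, then so does every $w'$.

Define linear maps
$$
\iota\colon V\to T_0(E),\quad y\mapsto z_Sv_S\otimes y,\qquad\text{and}\qquad\rho\colon T_0(E)\to V,
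$$
where $\rho$ is $\alpha\otimes1$ on $N_1\otimes V$ and zero on the other two summands. Then $\rho\iota=1$. It remains to check that $\iota$ and $\rho$ are morphisms of pairs.

\emph{Step 2: $\iota$ is a morphism.} A word that leaves $S'$ also leaves $S$, and hence kills $v_S$. So \eqref{word} shows that $v_S\otimes\tilde y\in T^{S'}_{q+1}(E)$ for all $y\in V$. Since $z_iv_S=0$ and $z_S$ has no letter from $B_s$, we get
$$
z_Sz_i(v_S\otimes\tilde y)=\pm\,z_Sv_S\otimes z_i\tilde y,
$$
with a sign independent of $i$. Therefore $(\iota y,\iota ay,\iota by)\in W(E)$.

\emph{Step 3: $\rho$ is a morphism.} Let $u\in T^{S'}_{q+1}(E)$, and let $u'\in N_{q+2}\otimes V$ and $u''\in N_{q+1}\otimes\widetilde V$ be its first two components. Let $w$ be a word of length at most $q+1$ that leaves $S'$. The second component of the equation $wu=0$ reads $(w\otimes1)u''=0$. This holds for all such words, in particular for the words $w'$ in \eqref{word}. Hence the first component of $wu=0$ reduces to $(w\otimes1)u'=0$.

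Words of length $q+2$ or more kill $N_{q+2}$ in any case, because all letters kill $N_1$. It follows that $u'\in N^{S'}_{q+2}\otimes V$. By \eqref{vanish} and \eqref{word}, the component of $z_Sz_iu$ in $N_1\otimes V$ is therefore $\pm(z_S\otimes z_i)u''$, with a sign independent of $i$. Writing $(\alpha z_S\otimes1)u''=\tilde y\in\widetilde V$, we obtain
$$
\bigl(\rho(z_Sz_1u),\ \rho(z_Sz_2u),\ \rho(z_Sz_3u)\bigr)=\pm(y,ay,by),
$$
as required.

Thus $V$ is a direct summand of $\Theta(E)$, and $\res M$ is wild. This contradiction proves the claim.
\end{proof}

Modules of finite projective dimension need a preliminary reduction.

\begin{prop}\label{fpd}
Suppose that $R$ is not a hypersurface. If $M$ is a nonfree module of finite projective dimension, then $\res M$ is wild.
\end{prop}

\begin{proof}
The Auslander--Buchsbaum formula gives $\depth R\ge1$, so $\edim R\ge3$. Let $L$ be a module of finite length with a free presentation $G_1\to G_0$. Then $G_0^*\to G_1^*$ is injective, and its cokernel $\Tr L$ is determined by $L$ up to free summands. By the horseshoe lemma, an exact sequence $0\to L'\to L\to L''\to0$ yields an exact sequence $0\to\Tr L''\to\Tr L\to\Tr L'\to0$.

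Passing to a syzygy, we may assume that $M$ has a minimal resolution $0\to F_1\to F_0$ with $F_1\neq0$. The cokernel of $F_0^*\to F_1^*$ is nonzero, so we can extend this map to a free presentation $F_0^*\oplus G\to F_1^*$ of $k$. Dualizing gives an exact sequence $0\to G^*\to\Tr k\to M\to0$. Hence $\res M$ contains $\Tr k$, and with it $M'=\Tr(R/\m^2)$.

The minimal resolution of $M'$ has one generator $e$ in degree one and none in higher degrees. Moreover $\partial e=\sum x_jf_j$, where the $f_j$ are a basis in degree zero and $x_j\in\m^2$. Choose $s_j\in\m A_1$ with $\partial s_j=x_j$. The cycle $e\otimes1-\sum f_j\otimes s_j$ spans $T_1(M')$, and a derivation of degree $-1$ sends it to an element with coefficients in $\m$. So all of $Z^1$ annihilates $T_1(M')$. Since $\dim_kZ^1=\edim R\ge3$ and $\beta_2(M')=0$, Proposition \ref{key} with $n=p=q=1$ shows that $\res M'$ is wild.
\end{proof}

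\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fpd} we may assume that $M$ has infinite projective dimension. Choose real numbers $\sigma,\tau$ with
$$
1\le\curv M<\sigma<\tau<\curv k,
$$
and an integer $q\ge1$ with $\sigma^{q+1}<\tau^q$. Then $\beta_i(M)\le\sigma^i$ for $i\gg0$. On the other hand, $\ep_n>\tau^n$ for infinitely many $n$. Indeed, otherwise the product (P) would converge for $|t|<1/\tau$, forcing $\curv k\le\tau$.

Take such an $n$, sufficiently large. The elements of $Z^n$ which annihilate $T_n(M)$ form a subspace of dimension at least $\ep_n-\beta_0(M)\beta_n(M)$. Hence Proposition \ref{key} applies with some integer $p\ge\tau^n/4\ge q$. If $\res M$ were not wild, we would get
$$
\sigma^{(q+1)n}\ge\beta_{(q+1)n}(M)\ge\binom pq\ge\Bigl(\frac pq\Bigr)^q\ge\frac{\tau^{qn}}{(4q)^q}.
$$
This is impossible for large $n$.
\end{proof}

We turn to Theorem \ref{second}. The following lemma is known in various forms (see \cite{CJRSW,RZ}); we give a proof that does not need $R$ to be henselian.

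\begin{lem}\label{syz}
If $X$ is indecomposable and nonfree with $\Ext^1_R(X,R)=0$, then $\Omega X$ is indecomposable and nonfree.
\end{lem}

\begin{proof}
Let $0\to N\to G\to X\to0$ be exact with $G$ free and $N\subseteq\m G$. Its dual is exact, and $X^*\subseteq\m G^*$ because $X$ has no free summand. So $G^*\to N^*$ is a projective cover. We have $N\ne0$. If $N$ were free, this cover would be an isomorphism and $X$ would be zero.

Suppose $N=N'\oplus N''$ with both summands nonzero. By uniqueness, the cover $G^*\to N^*$ is the direct sum of projective covers of $N'^*$ and $N''^*$. Dualizing, we see that the inclusion $N\to G$ is a direct sum of injections $N'\to G'$ and $N''\to G''$. Their images lie in $\m G'$ and $\m G''$, so both cokernels are nonzero. This contradicts the indecomposability of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{fpd} and Lemma \ref{attach} we may assume that $M$ has infinite projective dimension. Replacing $M$ by a syzygy, we may also assume $\Ext^{>0}_R(M,R)=0$; then every module in $\res M$ has this property.

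Suppose that $\nu(X)\le d$ for all indecomposable $X\in\res M$. Lemma \ref{syz} shows that $\beta_i(X)\le d$ for all such $X$ and all $i$. In particular the Betti numbers of $M$ are bounded. If $R$ is not a complete intersection, then $\curv M=1<\curv k$, so Theorem \ref{main} and Lemma \ref{attach} give a contradiction.

Hence $R$ is a complete intersection, of codimension at least two. In this case $Z^2$ acts through the cohomology operators, for which the following facts hold \cite{G,AS}, \cite[\S9.1]{Av}. The action extends to the polynomial ring $\Lambda=\operatorname{Sym}_kZ^2$, whose Krull dimension is the codimension of $R$. A nonzero homogeneous element of $\Lambda$ of degree $j$ induces a nonzero map $T_j(k)\to T_0(k)$; here the variables have degree two. Finally, the graded $k$-dual of $T(M)$ is a finitely generated $\Lambda$-module.

This last module has Krull dimension one, as the Betti numbers of $M$ are bounded and nonzero. So there are nonzero homogeneous $f,g\in\Lambda$ of positive degree such that $f$ annihilates $T(M)$ and $g$ is bijective on $T(M)$ in high degrees. Taking powers, we may assume that $f$ and $g$ have the same degree $h$.

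Apply Lemma \ref{tensor} to $P=A_{\le dh}$, obtaining a module $E\in\res M$. Filter $T(M)\otimes T(P)$ by the degree in $T(P)$. On the factors of this finite filtration, $\Lambda$ acts through $T(M)$. Hence $f$ is nilpotent on $T(E)$, and $g$ is bijective on $T(E)$ in high degrees. Let $X$ be an indecomposable summand of $E$. For $i\gg0$ the endomorphism $g^{-1}f$ of $T_i(X)$ is nilpotent, and $\dim_kT_i(X)\le d$, so $f^dT_i(X)=0$. Therefore $f^d$ annihilates $T_i(E)$ for $i\gg0$.

However, there is $y\in T_{dh}(P)=T_{dh}(k)$ with $f^dy\ne0$. For any $i$ and any nonzero $u\in T_i(M)$, the element $f^d(u\otimes y)$ has the nonzero component $u\otimes f^dy$ in $T_i(M)\otimes T_0(P)$. This is a contradiction.
\end{proof}

\section{Applications}

We first spell out how many indecomposable modules Theorem \ref{main} provides.

\begin{cor}
Under the hypotheses of Theorem \ref{main} there is a constant $c$ such that the following hold for every $r\ge1$.
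\begin{enumerate}
\item[\rm(1)] If $k$ is infinite, then for some integer $r'$ with $r\le r'\le cr$ there are at least $|k|$ nonisomorphic indecomposable modules $X\in\res M$ with $\nu(X)=r'$.
\item[\rm(2)] If $k$ is finite, then there are at least $|k|^{r^2-r}/c$ nonisomorphic indecomposable modules $X\in\res M$ with $r\le\nu(X)\le cr$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $a$ act on $k^r$ as a nilpotent Jordan block and let $b$ act by any matrix. The resulting $k\langle a,b\rangle$-modules are indecomposable. Two of them are isomorphic exactly when the matrices $b$ are conjugate under the centralizer of $a$, which is an algebra of dimension $r$. So distinct scalars $b$ give nonisomorphic modules, and for finite $k$ there are at least $|k|^{r^2-r}$ isomorphism classes in all. Now apply Lemma \ref{attach}.
\end{proof}

For the modules of Theorem \ref{old}, and more generally, we obtain a dichotomy.

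\begin{cor}
Suppose that $R$ is not a complete intersection, and let $M$ be an indecomposable nonfree module with $\Ext^{>0}_R(M,R)=0$. Then all the modules $\Omega^iM$ are indecomposable, and either $\res M$ is wild or
$$
\limsup_{i\to\infty}\nu(\Omega^iM)^{1/i}=\curv k>1.
$$
\end{cor}

\begin{proof}
Combine Lemma \ref{syz} with Theorem \ref{main}.
\end{proof}

The next result concerns the two main sources of examples in \cite[\S3]{T}. It allows $R$ to be Gorenstein.

\begin{cor}
Suppose that $R$ is not a complete intersection and satisfies one of the following conditions.
\begin{enumerate}
\item[\rm(1)] There are $x,y\in\m$ with $(0:x)=(y)$ and $(0:y)=(x)$.
\item[\rm(2)] $R=Q/(f)$ for a local ring $(Q,\n)$ and a nonzerodivisor $f\in\n^2$.
\end{enumerate}
Then the totally reflexive $R$-modules with bounded Betti numbers form a wild resolving subcategory.
\end{cor}

\begin{proof}
These modules form a resolving subcategory, so by Theorem \ref{main} it is enough to find a nonfree one. In case (1) take $R/(x)$. In case (2) write $f=\sum_{i=1}^sx_iy_i$ with $x_i,y_i\in\n$. On the exterior algebra of $Q^s$, let $\delta$ be the sum of multiplication by $(x_1,\dots,x_s)$ and contraction with $(y_1,\dots,y_s)$. Then $\delta^2=f$. Modulo $f$, the maps $\delta$ between the even and odd parts form a minimal periodic complex which is exact and has an exact dual. The cokernel of any of its differentials will do.
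\end{proof}

Theorem \ref{main} also produces wild subcategories from modules of infinite G-dimension.

\begin{cor}
Let $Q$ and $Q'$ be artinian local $k$-algebras with residue field $k$ such that $1\le\curv_Qk<\curv_{Q'}k$, and put $R=Q\otimes_kQ'$. Then $\res(L\otimes_kQ')$ is wild for every nonfree $Q$-module $L$.
\end{cor}

\begin{proof}
The $R$-module $L\otimes_kQ'$ has the same Betti numbers as the $Q$-module $L$, so its curvature is at most $\curv_Qk$. The Poincar\'e series of $k$ over $R$ is the product of those over $Q$ and $Q'$. Hence $\curv_Rk\ge\curv_{Q'}k>1$, and Theorem \ref{main} applies.
\end{proof}

If $Q$ is not Gorenstein and $L=k$, the module in this corollary has $\Ext^i_R(L\otimes_kQ',R)\ne0$ for all $i\ge0$.

Finally, the Cohen--Macaulay representation type of a ring constrains all of its infinite resolutions.

\begin{cor}
Let $R$ be a Cohen--Macaulay local ring which is not a complete intersection. If the category of maximal Cohen--Macaulay $R$-modules is not wild, then $\curv M=\curv k$ for every module $M$ of infinite projective dimension.
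\end{cor}

\begin{proof}
The module $\Omega^{\dim R}M$ is nonfree and maximal Cohen--Macaulay, and it has the same curvature as $M$. Apply Theorem \ref{main} to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av}
{\sc Avramov, L. L.}
Infinite free resolutions.
{\it Six lectures on commutative algebra}, 1--118, Progr. Math., 166, Birkh\"auser, Basel, 1998.

\bibitem{AS}
{\sc Avramov, L. L.}; {\sc Sun, L.-C.}
Cohomology operators defined by a deformation.
{\it J. Algebra} {\bf 204} (1998), 684--710.

\bibitem{BGRS}
{\sc Bautista, R.}; {\sc Gabriel, P.}; {\sc Roiter, A. V.}; {\sc Salmer\'on, L.}
Representation-finite algebras and multiplicative bases.
{\it Invent. Math.} {\bf 81} (1985), 217--285.

\bibitem{CGT}
{\sc Celikbas, O.}; {\sc Gheibi, M.}; {\sc Takahashi, R.}
Brauer--Thrall for totally reflexive modules over local rings of higher dimension.
\texttt{arXiv:1208.5730}.

\bibitem{CJRSW}
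{\sc Christensen, L. W.}; {\sc Jorgensen, D. A.}; {\sc Rahmati, H.}; {\sc Striuli, J.}; {\sc Wiegand, R.}
Brauer--Thrall for totally reflexive modules.
{\it J. Algebra} {\bf 350} (2012), 340--373.

\bibitem{CPST}
{\sc Christensen, L. W.}; {\sc Piepmeyer, G.}; {\sc Striuli, J.}; {\sc Takahashi, R.}
Finite Gorenstein representation type implies simple singularity.
{\it Adv. Math.} {\bf 218} (2008), 1012--1026.

\bibitem{G}
{\sc Gulliksen, T. H.}
A change of ring theorem with applications to Poincar\'e series and intersection multiplicity.
{\it Math. Scand.} {\bf 34} (1974), 167--183.

\bibitem{JS}
{\sc Jorgensen, D. A.}; {\sc \c{S}ega, L. M.}
Independence of the total reflexivity conditions for modules.
{\it Algebr. Represent. Theory} {\bf 9} (2006), 217--226.

\bibitem{LW}
{\sc Leuschke, G. J.}; {\sc Wiegand, R.}
Cohen--Macaulay representations.
Math. Surveys Monogr., 181, {\it American Mathematical Society, Providence, RI}, 2012.

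\bibitem{MT}
{\sc Mifune, Y.}; {\sc Tanigawa, G.}
Contravariantly finite resolving subcategories over commutative local rings are trivial ones.
Preprint (2026), \texttt{arXiv:2608.25626}.

\bibitem{RZ}
{\sc Ringel, C. M.}; {\sc Zhang, P.}
Gorenstein-projective and semi-Gorenstein-projective modules.
{\it Algebra Number Theory} {\bf 14} (2020), 1--36.

\bibitem{T}
{\sc Takahashi, R.}
On the number of indecomposable totally reflexive modules.
\texttt{arXiv:math/0607315}.

\end{thebibliography}
\end{document}
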